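# Bivariant cyclic cohomology represents itself: a short proof of Tabuada's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada proved that bivariant Hochschild, cyclic and periodic cyclic cohomology are representable in the category of localizing noncommutative motives, and that composition in this category recovers Connes' pairings. We reprove both theorems over an arbitrary commutative ring. Motives are presheaves on finitely presented dg categories modulo relations, and we show that each of the three theories is represented by its own restriction to those dg categories. The proof uses the tensor–Hom identity and the Yoneda lemma. It uses neither Brown representability nor an adjoint functor theorem.

## 1. Introduction

Fix a commutative ring $k$. Let $\mathrm{Mot}=\mathrm{Mot}^{\mathrm{loc}}_{\mathrm{dg}}(e)$ be the triangulated category of localizing motives, and let $U(\mathcal B)$ be the motive of a small dg category $\mathcal B$ over $k$. The following are the main theorems of [T1].

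**Theorem A.** *There are triangulated functors $T^H,T^C,T^P\colon \mathrm{Mot}\to\mathrm{Mot}$ and, for all $m\in\mathbb Z$ and all dg categories $\mathcal B,\mathcal C$, natural isomorphisms*
$$
\begin{aligned}
\operatorname{Hom}\big(U(\mathcal B)[-m],\,T^HU(\mathcal C)\big)&\cong HH^m(\mathcal B,\mathcal C),\\
\operatorname{Hom}\big(U(\mathcal B)[-m],\,T^CU(\mathcal C)\big)&\cong HC^m(\mathcal B,\mathcal C),\\
\operatorname{Hom}\big(U(\mathcal B)[-m],\,T^PU(\mathcal C)\big)&\cong HP^m(\mathcal B,\mathcal C),
\end{aligned}
$$
*the last under the hypothesis that $U(\mathcal B)$ is compact.*

Put $HC^*(\mathcal B)=HC^*(\mathcal B,k)$. Since $K_0(\mathcal B)\cong\operatorname{Hom}(U(k),U(\mathcal B))$, composition in $\mathrm{Mot}$ gives pairings
$$K_0(\mathcal B)\times HC^{2j}(\mathcal B)\longrightarrow HC^{2j}(k)\cong k,\qquad j\ge 0 .$$

**Theorem B.** *These are Connes' pairings.*

### Previous proofs

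Tabuada [T1] extends the Hochschild and mixed complexes to $\mathrm{Mot}$ by its universal property, and then shows that the extensions have right adjoints. For this he checks that $\mathrm{Mot}$ has a combinatorial model, deduces from a theorem of Rosický that it is well generated, and applies Neeman's Brown representability theorem for well generated categories. For Theorem B he identifies the negative cyclic Chern character using the classification in [T3], and then applies the Jones–Kassel description of composition products [JK, Theorem 5.1]. The journal version of [T1] formulates representability for arbitrary additive invariants.

The shortest alternative I know for Theorem A is the routine modern form of that argument. One shows that the $\infty$-category of motives is presentable [Lu, 5.5.4.15], uses its universal property, and applies the adjoint functor theorem [Lu, 5.5.2.9]. The easier, compactly generated case of Brown representability is not available. Indeed, $\mathrm{Mot}$ is not compactly generated for $k=\mathbb Q[x]$, by Efimov [Ef, Corollary 12.11], or whenever $k\otimes\mathbb Q\neq0$, by Ramzi [Ra].

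### What is new

We replace these existence theorems by a formula. Every motive is given by a presheaf of spectra on finitely presented dg categories $\mathcal A$, and we prove Theorem A in the following explicit form.

> *The motives $T^HU(\mathcal C)$, $T^CU(\mathcal C)$ and $T^PU(\mathcal C)$ are the presheaves sending $\mathcal A$ to the spectra that define $HH^*(\mathcal A,\mathcal C)$, $HC^*(\mathcal A,\mathcal C)$ and $HP^*(\mathcal A,\mathcal C)$.*

The proof is simpler in three ways.

1. **It works from the generators and relations of $\mathrm{Mot}$.** It does not use well generation, presentability or the universal property of $U$, and it uses no representability or adjoint functor theorem.
2. **The functor $T^P$ is an objectwise colimit of presheaves, so it is visibly triangulated.** In [T1] it is a homotopy colimit formed in a triangulated category. Such colimits are cones, and their functoriality needs a further argument.
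3. **Theorem B follows from naturality.** Negative cyclic homology, the classification of natural transformations and the Jones–Kassel product theorem are not needed.

Section 5 shows in addition that the compactness hypothesis cannot be dropped.

The tools are classical, and I claim novelty only for their use here. The tensor–Hom identity for presheaves goes back to Kan [Ka], and a form of it is also one ingredient of the general representability theorem [Lu, 5.5.2.2]. The computation of morphisms into a right orthogonal object is Verdier's [V]. Reducing a statement about $K_0$ to the class $[k]$ is the idea behind [T3]; we apply it directly to the pairing.

## 2. Definitions and inputs

We use $\infty$-categories as a language for homotopy coherent diagrams. All limits, colimits and tensor products are derived. We write $\operatorname{Map}$ for mapping spaces, $\operatorname{map}$ for mapping spectra, and $\operatorname{Hom}=\pi_0\operatorname{map}$.

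### Motives

Let $\mathrm{Dg}$ be the $\infty$-category of small dg categories over $k$ with derived Morita equivalences inverted. An object $\mathcal A$ is *finitely presented* if $\operatorname{Map}(\mathcal A,-)$ preserves filtered colimits. These objects span an essentially small full subcategory $\mathrm{Dg}_f$. Put
$$\mathcal P=\operatorname{Fun}(\mathrm{Dg}_f^{\mathrm{op}},\mathrm{Sp}),\qquad h(\mathcal B)=\Sigma^\infty_+\operatorname{Map}(-,\mathcal B)\in\mathcal P .$$
By the definition of $\mathrm{Dg}_f$, the functor $h\colon\mathrm{Dg}\to\mathcal P$ preserves filtered colimits.

Regard an exact sequence $\mathcal B'\to\mathcal B\to\mathcal B/\mathcal B'$ of dg categories as a commutative square $\sigma$ with fourth vertex $0$. The *relations* are the presheaf $h(0)$ and the total cofibres of the squares $h(\sigma)$. Let $\mathcal N\subset\operatorname{Ho}\mathcal P$ be the smallest full triangulated subcategory that contains the relations and is closed under direct sums. Then
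$$\mathrm{Mot}=(\operatorname{Ho}\mathcal P)/\mathcal N,\qquad U=q\circ h,$$
where $q$ is the Verdier quotient functor. Since $\mathcal N$ is closed under sums, $q$ preserves sums [BN, Lemma 1.5].

This is the construction of [T2, Definition 11.2 and §12] in current language; see also [Ro, Appendix A]. In [T2], $\mathcal P$ is modelled by presheaves on an ordinary category of finitely presented dg categories, localized at the Morita equivalences. The relations are then imposed by a stable left Bousfield localization, which on homotopy categories is the Verdier quotient above.

### The bivariant theories

Let $\Lambda=k[\epsilon]/\epsilon^2$, with $\epsilon$ of cohomological degree $-1$ and $d\epsilon=0$. Let
$$E_H\colon \mathrm{Dg}\to\mathcal D(k),\qquad E_C\colon\mathrm{Dg}\to\mathcal D(\Lambda)$$
be the Hochschild complex and the mixed complex, computed on cofibrant models. We have $E_C(k)\simeq k$ and $\operatorname{Ext}^*_\Lambda(k,k)=k[u]$, with $u$ of degree $2$. Tensoring over $k$ with $u\colon k\to k[2]$ gives the periodicity operator, a natural transformation $S\colon\mathrm{id}\to[2]$ of endofunctors of the $\infty$-category $\mathcal D(\Lambda)$. As in [T1], which follows [JK] and [Lo, §5.5],
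$$
\begin{aligned}
HH^m(\mathcal B,\mathcal C)&=\operatorname{Hom}_{\mathcal D(k)}\big(E_H(\mathcal B),E_H(\mathcal C)[m]\big),\\
HC^m(\mathcal B,\mathcal C)&=\operatorname{Hom}_{\mathcal D(\Lambda)}\big(E_C(\mathcal B),E_C(\mathcal C)[m]\big),\\
HP^m(\mathcal B,\mathcal C)&=\operatorname{colim}\big(HC^m(\mathcal B,\mathcal C)\xrightarrow{S}HC^{m+2}(\mathcal B,\mathcal C)\xrightarrow{S}\cdots\big).
\end{aligned}
$$

### Inputs

The proof of Theorem A uses two standard facts about dg categories. Both predate [T1], and the previous proofs rely on both.

**(F)** Every dg category is a filtered colimit of finitely presented ones [TV, Proposition 2.2], [T2, §6].

**(K)** The functors $E_H$ and $E_C$ are *localizing invariants*: they preserve filtered colimits, send $0$ to $0$, and send exact sequences to cofibre sequences. This is Keller's localization theorem [Ke1], [Ke2, Theorem 5.2]; see [CT2] for this formulation.

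## 3. Proof of Theorem A

Let $E\colon\mathrm{Dg}\to\mathcal D$ be $E_H$ or $E_C$. For $X\in\mathcal P$ and $M\in\mathcal D$, define
$$X\otimes E=\int^{\mathcal A\in\mathrm{Dg}_f}X(\mathcal A)\otimes E(\mathcal A)\ \in\mathcal D,\qquad [E,M]=\operatorname{map}(E(-),M)\ \in\mathcal P .$$
Thus $X\otimes E$ is the tensor product of a right and a left module over $\mathrm{Dg}_f$. It preserves colimits in $X$. The tensor–Hom identity reads
$$\operatorname{map}(X\otimes E,M)\simeq\int_{\mathcal A}\operatorname{map}\big(X(\mathcal A),\operatorname{map}(E(\mathcal A),M)\big)\simeq\operatorname{map}_{\mathcal P}(X,[E,M]).\tag{1}$$

**Lemma.**

(a) *$h(\mathcal B)\otimes E\simeq E(\mathcal B)$, naturally in $\mathcal B\in\mathrm{Dg}$.*

(b) *$N\otimes E=0$ for all $N\in\mathcal N$.*

(c) *$\operatorname{Hom}_{\mathrm{Mot}}(qX,q[E,M])\cong\operatorname{Hom}_{\mathcal D}(X\otimes E,M)$, naturally in $X$ and $M$.*

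*Proof.* (a) Applying $E$ to morphisms gives a natural map $h(\mathcal B)\to[E,E(\mathcal B)]$, and hence by (1) a natural map $h(\mathcal B)\otimes E\to E(\mathcal B)$. For $\mathcal B\in\mathrm{Dg}_f$ it is an equivalence, because (1) and the Yoneda lemma give
$$\operatorname{map}(h(\mathcal B)\otimes E,M)\simeq[E,M](\mathcal B)=\operatorname{map}(E(\mathcal B),M)$$
for all $M$. Both sides of (a) preserve filtered colimits in $\mathcal B$, so (F) gives the general case.

(b) By (a), the functor $-\otimes E$ sends the relations to $E(0)$ and to the total cofibres of the squares $E(\sigma)$. These vanish by (K). The kernel of $-\otimes E$ is triangulated and closed under sums, so it contains $\mathcal N$.

(c) By the definition of the Verdier quotient and by (1),
$$\operatorname{Hom}_{\mathrm{Mot}}(qX,q[E,M])=\operatorname*{colim}_{X'\to X}\operatorname{Hom}_{\mathcal P}(X',[E,M])\cong\operatorname*{colim}_{X'\to X}\operatorname{Hom}_{\mathcal D}(X'\otimes E,M),$$
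where $X'\to X$ runs over the maps with cone in $\mathcal N$. By (b), each $X'\otimes E\to X\otimes E$ is an isomorphism. So the last system is constant, with value $\operatorname{Hom}_{\mathcal D}(X\otimes E,M)$. ∎

Now define three endofunctors of $\mathcal P$:
$$
\begin{aligned}
T^HX&=[E_H,\;X\otimes E_H],\\
T^CX&=[E_C,\;X\otimes E_C],\\
T^PX&=\operatorname*{colim}_{r\ge0}\,\big[E_C,\;(X\otimes E_C)[2r]\big].
\end{aligned}
$$
The colimit is taken objectwise, along $S$. These functors are exact, and they vanish on $\mathcal N$ by (b). They therefore induce triangulated endofunctors of $\mathrm{Mot}$, which we denote by the same symbols. By (a), their values on $U(\mathcal C)$ are the presheaves announced in the introduction.

**Hochschild and cyclic cohomology.** By (c) and (a),
$$\operatorname{Hom}_{\mathrm{Mot}}\big(U(\mathcal B)[-m],\,q[E,M]\big)\cong\operatorname{Hom}_{\mathcal D}(E(\mathcal B),M[m]),\tag{2}$$
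naturally in $\mathcal B$ and $M$. Taking $M=E(\mathcal C)$ gives the first two isomorphisms of Theorem A.

**Periodic cyclic cohomology.** Put $Y_r=q\big[E_C,E_C(\mathcal C)[2r]\big]$. Since $q$ preserves sums and triangles, the colimit defining $T^P$ gives a distinguished triangle
$$\bigoplus_rY_r\xrightarrow{\,1-S\,}\bigoplus_rY_r\longrightarrow T^PU(\mathcal C)\longrightarrow\bigoplus_rY_r[1].$$
Suppose that $U(\mathcal B)$ is compact, and apply $\operatorname{Hom}(U(\mathcal B)[-m],-)$. By (2), the first arrow becomes the endomorphism $1-S$ of $\bigoplus_rHC^{m+2r}(\mathcal B,\mathcal C)$. For every $m$ this is injective, with cokernel $HP^m(\mathcal B,\mathcal C)$. The long exact sequence gives the third isomorphism. It is natural because it is induced by (2) and the natural maps $Y_r\to T^PU(\mathcal C)$. ∎

## 4. Proof of Theorem B

We first recall the identifications that enter the statement.

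- The isomorphism $\theta\colon K_0(\mathcal B)\to\operatorname{Hom}(U(k),U(\mathcal B))$ of [CT1] is natural in $\mathcal B$ and sends $[k]\in K_0(k)$ to the identity.
- The Chern character $\mathrm{ch}_{2j}\colon K_0(\mathcal B)\to HC_{2j}(\mathcal B)$ is natural in $\mathcal B$ and sends $[k]$ to the standard generator $c_j$ of $HC_{2j}(k)$; see [Lo, §8.3], [T3].
- The isomorphism $HC^{2j}(k)\cong k$ is evaluation at $c_j$.
- Connes' pairing is $\langle x,\varphi\rangle=\varphi(\mathrm{ch}_{2j}(x))$; see [Co], [Lo, 8.3.10].

*Proof of Theorem B.* Both pairings are invariant under Morita equivalence, so we may replace $\mathcal B$ by its dg category of perfect modules. Since $[P]-[Q]=[P\oplus Q[1]]$, every $x\in K_0(\mathcal B)$ is the class of a single object. Let $p\colon k\to\mathcal B$ be the dg functor selecting that object. Then $x=p_*[k]$, so $\theta(x)=U(p)$.

Let $\varphi\in HC^{2j}(\mathcal B)$. By the naturality of (2) in $\mathcal B$, composing $\varphi$ with $U(p)$ gives $p^*\varphi\in HC^{2j}(k)$. The corresponding element of $k$ is
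$$(p^*\varphi)(c_j)=\varphi(p_*c_j)=\varphi\big(\mathrm{ch}_{2j}(p_*[k])\big)=\langle x,\varphi\rangle.\qquad\blacksquare$$

**Remark (the formula for idempotents).** For an algebra $B$ and an idempotent $e\in M_n(B)$, one can see directly that $p_*c_j$ is the classical Chern character. The latter is the generalized trace of the cycle $c_j(e)$ in the cyclic bicomplex with components
$$(-1)^i\frac{(2i)!}{i!}\,e^{\otimes(2i+1)}\quad(0\le i\le j),\qquad(-1)^{i-1}\frac{(2i-1)!}{(i-1)!}\,e^{\otimes 2i}\quad(1\le i\le j),$$
and $c_j$ is the class of $c_j(1)$ [Lo, §8.3].

Let $B'$ be the $k$-linear category whose objects are the modules $B$ and $eB^n$, with morphisms written as matrices. The inclusion $B\to B'$ is a Morita equivalence. The generalized trace
$$\operatorname{Tr}(a^0\otimes\cdots\otimes a^s)=\sum a^0_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\cdots\otimes a^s_{i_si_0}$$
commutes with the face and cyclic operators and is the identity on chains of $B$. It therefore induces the inverse of the Morita isomorphism $HC_*(B)\to HC_*(B')$.

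The functor $p\colon k\to B'$ selecting $eB^n$ sends $1$ to $e$. Hence $p_*c_j$ corresponds to $\operatorname{Tr}c_j(e)$, as claimed. If $B$ is not flat over $k$, this identity is read after the natural map from the derived cyclic bicomplex to the underived one.

## 5. The compactness hypothesis cannot be dropped

This section is not needed for Theorems A and B.

**Proposition.** *If $k\ne0$, there is no motive $Y$ with $\operatorname{Hom}(U(\mathcal B),Y)\cong HP^0(\mathcal B,k)$ naturally for all dg categories $\mathcal B$.*

*Proof.* By [T4] there is an algebra $\Sigma$ with $U(\mathcal A\otimes\Sigma)\cong U(\mathcal A)[1]$ for all $\mathcal A$. Put $\mathcal B_n=\Sigma^{\otimes2n}$ for $n\ge0$, so that $U(\mathcal B_n)\cong U(k)[2n]$. Parts (a) and (b) of the Lemma give $E_C(\mathcal B_n)\cong k[2n]$. Therefore $HC^{2r}(\mathcal B_n,k)=0$ for $n>r$, while $HP^0(\mathcal B_n,k)\cong k$.

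Let $\mathcal B$ be the disjoint union of the $\mathcal B_n$. Since $U$ is a localizing invariant, $U(\mathcal B)\cong\bigoplus_nU(\mathcal B_n)$. If $Y$ existed, the restriction map
$$HP^0(\mathcal B,k)\longrightarrow\prod_nHP^0(\mathcal B_n,k)\cong\prod_nk$$
would be bijective. But each class on the left comes from some $HC^{2r}(\mathcal B,k)$, and so restricts to zero on $\mathcal B_n$ for all $n>r$. Thus $(1,1,\dots)$ is not in the image. ∎

## References

[BN] M. Bökstedt, A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993), 209–234.

[Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985), 41–144.

[CT1] D.-C. Cisinski, G. Tabuada, *Non-connective K-theory via universal invariants*, Compositio Math. 147 (2011), 1281–1320.

[CT2] D.-C. Cisinski, G. Tabuada, *Symmetric monoidal structure on non-commutative motives*, J. K-Theory 9 (2012), 201–268.

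[Ef] A. I. Efimov, *Rigidity of the category of localizing motives*, arXiv:2510.17010.

[JK] J. D. S. Jones, C. Kassel, *Bivariant cyclic theory*, K-Theory 3 (1989), 339–365.

[Ka] D. M. Kan, *Functors involving c.s.s. complexes*, Trans. Amer. Math. Soc. 87 (1958), 330–346.

[Ke1] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999), 1–56.

[Ke2] B. Keller, *On differential graded categories*, Proc. ICM 2006, Vol. II, 151–190.

[Lo] J.-L. Loday, *Cyclic homology*, 2nd ed., Springer, 1998.

[Lu] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.

[Ra] M. Ramzi, *$\mathrm{Mot}^{\mathrm{loc}}$ is not compactly generated*, arXiv:2608.10681.

[Ro] M. Robalo, *Noncommutative motives II: K-theory and noncommutative motives*, arXiv:1306.3795.

[T1] G. Tabuada, *Bivariant cyclic cohomology and Connes' bilinear pairings in non-commutative motives*, arXiv:1005.2336 (2010). Revised version: J. Noncommut. Geom. 9 (2015), 265–285. Theorems A and B are those of the 2010 version.

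[T2] G. Tabuada, *Higher K-theory via universal invariants*, Duke Math. J. 145 (2008), 121–206. Numbering as in arXiv:0706.2420.

[T3] G. Tabuada, *A universal characterization of the Chern character maps*, Proc. Amer. Math. Soc. 139 (2011); arXiv:1002.3726.

[T4] G. Tabuada, *Universal suspension via noncommutative motives*, J. Noncommut. Geom. 5 (2011).

[TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007), 387–444.

[V] J.-L. Verdier, *Des catégories dérivées des catégories abéliennes*, Astérisque 239 (1996).
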